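\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Mt}{\widetilde{M}}

\title{Minimality and completeness of three-term relations among Saalsch\"utzian ${}_4F_3(1)$ series}
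\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study two sums, $K$ and $L$, of pairs of Saalsch\"utzian ${}_4F_3(1)$ series. Green, Mishev, and Stade showed that any three of the 44 images of these functions under the Coxeter group $W(D_6)$ are linearly related. Their relations come in eighteen families, and the coefficient opposite two functions at distance $2n$ is a sum of $2^{n-1}$ products of gamma and sine functions.

We replace the eighteen families by one formula, whose coefficients have no common factor, and in which the number of summands is $n$. We prove that $n$ is the least possible number, for every coefficient of every relation.

We also determine all linear relations among the images of $K$ and $L$ under arbitrary invertible affine changes of variable, over the field generated by gamma and exponential functions of affine forms. All of them follow from the $W(D_6)$ relations and the contiguous relations. Three such functions that are not joined by a relation of one of these two kinds are algebraically independent.
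\end{abstract}

\section{Introduction}

Linear relations among hypergeometric series begin with the contiguous relations of Gauss. For series of unit argument, many two-term and three-term relations were found by Thomae \cite{T}, Whipple \cite{Wh}, and Bailey \cite{Ba}. Such relations, and their basic and elliptic analogues, were later organized by means of finite reflection groups; see Beyer et al.\ \cite{BLS}, Lievens and Van der Jeugt \cite{LJ}, and van de Bult et al.\ \cite{BRS}. The group $W(D_6)$ that concerns us here also appears in recent work of Venkatesh and Wang \cite{VW} on the $6j$ symbol.

Our subject is a pair of functions $K$ and $L$ on the hyperplane
\[
V=\{(a,b,c,d,e,f,g)\in\C^7\colon e+f+g-a-b-c-d=1\},
\]
each a combination of two Saalsch\"utzian ${}_4F_3(1)$ series. A group $M\cong W(D_6)$ acts on $V$. Formichella et al.\ \cite{FGS} showed that $K$ is invariant under a subgroup of index 32, and related any three of its images. Mishev \cite{M1} did the same for $L$, where the index is 12.

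Green, Mishev, and Stade \cite{GMS} combined these theories. They index the 44 functions $J_\sigma$ by a set $T$ with a metric $d$, whose nonzero values are $2$, $4$, and $6$. Their main theorem divides the triples $\{\sigma,\tau,\mu\}\subset T$ into eighteen orbits, and gives a relation among $J_\sigma,J_\tau,J_\mu$ for each orbit. The coefficient of $J_\sigma$ there has \emph{width} (number of summands) $2^{d(\tau,\mu)/2-1}$. Its \emph{length} (number of gamma factors per summand) is twice the sum of the three distances, minus 6. In \cite{GMS2}, the same authors recover these relations as limits of the ${}_9F_8(1)$ relations of Roy \cite{Roy}.

Integer shifts of the parameters are a second source of relations. For the present series and their basic analogues, see Wilson \cite{Wi}, Raynal \cite{R}, Gupta and Masson \cite{GM}, and van de Bult and Rains \cite{BR}. For ${}_3F_2(1)$, Ebisu and Iwasaki \cite{EI} proved that such contiguous relations are unique, by showing that two different shifts are linearly independent over the rational and periodic functions.

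These works leave open whether the coefficients in \cite{GMS} are as simple as they can be, and whether $K$ and $L$ satisfy further linear relations. We answer both questions, as follows.

\begin{enumerate}
\item[(a)] All $\binom{44}{3}=13244$ relations are instances of one formula. Its three coefficients are entire and have no common factor. Their lengths are smaller than those of \cite{GMS} in fifteen of the eighteen orbits, and equal in the other three.

\item[(b)] The least possible width of the coefficient of $J_\sigma$ is exactly $d(\tau,\mu)/2$. The formula attains this minimum for all three coefficients at once.

\item[(c)] Among the functions $K\circ\rho$ and $L\circ\rho$, where $\rho$ is \emph{any} affine automorphism of $V$, all linear relations with gamma function coefficients follow from those in (a) and the contiguous relations. Any three of these functions that do not satisfy a relation of one of the two kinds are algebraically independent over the field of such coefficients.
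\end{enumerate}

The precise statements are Theorems \ref{thmA} and \ref{thmB}. We prove (c) with difference Galois theory, and the lower bound in (b) by studying the zero sets of certain trigonometric polynomials. All relations in this paper are identities on the whole of $V$. We do not consider identities that hold only for special parameters, such as those found for ${}_3F_2(1)$ in \cite{KR}.

\section{Definitions and notations}

Write $\Gamma[x_1,\ldots,x_n]=\Gamma(x_1)\cdots\Gamma(x_n)$, and put
\[
F(a,b,c,d;e,f,g)=\sum_{k=0}^\infty\frac{\Gamma[k+a,k+b,k+c,k+d]}{k!\,\Gamma[k+e,k+f,k+g]}.
\]
On $V$, the terms are $O(k^{-2})$ locally uniformly. So $F$ is meromorphic on $V$, and its poles come from poles of individual terms. Let
\begin{align*}
F_0&=F(a,b,c,d;e,f,g),\\
F_a&=F(a,1+a-e,1+a-f,1+a-g;1+a-b,1+a-c,1+a-d),\\
F_e&=F(1+a-e,1+b-e,1+c-e,1+d-e;2-e,1+f-e,1+g-e),
\end{align*}
and let $F_b$ be $F_a$ with $a$ and $b$ interchanged. In the normalization of \cite{GMS},
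\begin{align*}
K&=\frac{F_0+F_a}{\sin\pi a\;\Gamma[a,a,b,c,d,1+a-e,1+a-f,1+a-g]},\\
L&=\frac{F_0-F_e}{\sin\pi e\;\Gamma[a,b,c,d,1+a-e,1+b-e,1+c-e,1+d-e]}.
\end{align*}

Let $\cM$ and $\kk$ be the fields of meromorphic and of rational functions on $V$.

\begin{Definition}
\begin{enumerate}
\item[(a)] A \emph{gamma monomial} is a function $\exp(\ell_0)\prod_{j=1}^n\Gamma(\ell_j)^{\pm1}$, where the $\ell_j$ are complex affine forms on $V$, nonconstant for $j\ge1$. We write $\cF$ for the subfield of $\cM$ generated by all gamma monomials.
\item[(b)] The \emph{width} of a finite sum of gamma monomials is the least number of gamma monomials with that sum.
\item[(c)] The \emph{length} of a written product of reciprocal gamma functions, sines, and cosines is computed as in \cite{GMS}. Each reciprocal gamma function counts 1. Each sine or cosine counts $2$ in the numerator and $-2$ in the denominator.
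\end{enumerate}
\end{Definition}

If $\ell$ is a nonconstant affine form, then $\ell$, $\sin\pi\ell$, and $\cos\pi\ell$ are gamma monomials. In particular $\kk\subset\cF$, and each summand of each coefficient in \cite{GMS} is a gamma monomial.

\section{Earlier results on the functions $K$ and $L$}

Following \cite{Wh} and \cite[Section 3]{GMS}, but with the coordinates doubled, we identify $V$ with $\C^6$. Let $\ep_1,\ldots,\ep_6$ be the standard basis, and put
\[
\ka=\tfrac12(\ep_1+\cdots+\ep_6),\qquad \ka_{ij}=\ka-\ep_i-\ep_j\quad(i\ne j).
\]
The point $y\in\C^6$ corresponds to
\begin{gather*}
a=\tfrac12+\ka\cdot y,\quad b=\tfrac12+\ka_{45}\cdot y,\quad c=\tfrac12+\ka_{56}\cdot y,\quad d=\tfrac12+\ka_{46}\cdot y,\\
e=1+y_2+y_3,\quad f=1+y_1+y_2,\quad g=1+y_1+y_3.
\end{gather*}
The group $M=W(D_6)$ consists of the signed permutations of the $y_i$ with an even number of sign changes. Its \emph{roots} are the vectors $\pm\ep_i\pm\ep_j$ with $i\neq j$. Let $G_K\cong S_6$ and $G_L\cong W(D_5)$ be the stabilizers of $\ka$ and $\ep_1$. We take just one fact about hypergeometric series from the literature.

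\begin{Proposition}[\cite{FGS,M1}]
The function $K$ is invariant under $G_K$, and the function $L$ is invariant under $G_L$.
\end{Proposition}

Let $\Omega=M\ka=\{\pm\ka,\pm\ka_{ij}\}$, which has 32 elements, and let $T=\Omega\cup\{\pm\ep_1,\ldots,\pm\ep_6\}$. The 44 functions $J_\sigma$, $\sigma\in T$, are given by
\[
J_{w\ka}(y)=K(w^{-1}y),\qquad J_{w\ep_1}(y)=L(w^{-1}y)\qquad(w\in M).
\]
With this labeling, the distance of \cite{GMS} is $d(\sigma,\tau)=\lceil|\sigma-\tau|^2\rceil$.

For $t\in\Q^6$ we write
\[
r_t=\frac1{\Gamma(\frac12+t\cdot y)},\qquad s_t=\frac{\sin(\pi\, t\cdot y)}{\pi},\qquad c_t=\frac{\cos(\pi\, t\cdot y)}{\pi}=r_tr_{-t},
\]
and we abbreviate $r_{ij}=r_{\ka_{ij}}$, $c_{ij}=c_{\ka_{ij}}$, and $s_{ij}=s_{\ep_i+\ep_j}$.

Put $U_1=F_0+F_a$ and $U_2=F_0+F_b$. Interchanging $a$ and $b$ is the map $(y_4,y_5)\mapsto(-y_5,-y_4)$, and the substitution that turns $F_0$ into $F_a$ reverses the order of the $y_i$. So the numerators of $J_\ka$, $J_{\ka_{45}}$, and $J_{\ep_6}$ are $U_1$, $U_2$, and $U_1-U_2$. The definitions give
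\begin{align}
U_1&=\frac{\pi\, r_{-\ka}\,J_\ka}{r_\ka r_{12}r_{13}r_{23}r_{45}r_{46}r_{56}},\label{U1}\\
\frac{U_2}{U_1}&=\left[\frac{r_{-\ka_{45}}r_{12}r_{13}r_{23}r_{16}r_{26}r_{36}\,J_{\ka_{45}}}{r_{-\ka}\,J_\ka}\right]\frac1{c_{16}c_{26}c_{36}},\label{U2}\\
1-\frac{U_2}{U_1}&=-\left[\frac{r_{16}r_{26}r_{36}r_{46}r_{56}\,J_{\ep_6}}{r_{-\ka}\,J_\ka}\right]\frac{s_{45}}{c_{16}c_{26}c_{36}}.\label{U3}
\end{align}
Adding the last two equations, we obtain the first relation of \cite[Section 6]{GMS} in the form
\begin{equation}\label{basic}
r_{-\ka}r_{-\ka_{16}}r_{-\ka_{26}}r_{-\ka_{36}}\,J_\ka-r_{-\ka_{45}}r_{12}r_{13}r_{23}\,J_{\ka_{45}}+s_{45}r_{46}r_{56}\,J_{\ep_6}=0.
\end{equation}

\section{Coxeter group actions and contiguity}

In this section, we combine the action of $M$ with integer shifts of $a,\ldots,g$. These shifts form the lattice
\[
\Lambda=\{\la\in\C^6\colon t\cdot\la\in\Z\text{ for all }t\in\Omega\}.
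\]
It contains the roots, and is generated by the set $\Omega'$ of vectors $(\pm\frac12,\ldots,\pm\frac12)$ with an odd number of minus signs. Let $\Mt=\Lambda\ltimes M$. Let $\cA$ be the set of hyperplanes $t\cdot y=n+\frac12$, with $t\in\Omega$ and $n\in\Z$. The group $\Mt$ permutes $\cA$ transitively.

Let $\cP$ be the field of $\Lambda$-periodic elements of $\cF$. We consider the row vectors $v=(U_1,U_2)$ and $v_\la(y)=v(y+\la)$, for $\la\in\Lambda$.

\begin{Lemma}\label{action}
For each $w\in M$ we have $v\circ w=m_w\,vA_w$, where $m_w$ is a product of integer powers of the $r_t$ $(t\in\Omega)$, and $A_w\in GL(2,\cP)$. For each $\sigma\in T$ we have $J_\sigma=m_\sigma\,vp_\sigma$, where $p_\sigma\in\cP^2$ is a column vector and $m_\sigma$ is a gamma monomial with $m_\sigma(y+\la)/m_\sigma(y)\in\kk$ for all $\la\in\Lambda$.
\end{Lemma}

\begin{proof}
It suffices to check the first statement on generators. The transpositions $(12)$, $(23)$, $(45)$ of the $y_i$ fix $v$, and the interchange of $a$ and $b$ swaps its entries. These elements, with $(36)$ and $(34)$, generate $M$. By \eqref{U1}, each of the last two multiplies $U_1$ by a product of powers of the $r_t$.

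The transposition $(36)$ fixes the bracket in \eqref{U2}, so it multiplies $U_2/U_1$ by $c_{16}c_{26}/(c_{13}c_{23})$. This factor lies in $\cP$, because $\ka_{16}+\ka_{26}-\ka_{13}-\ka_{23}$ is twice a root. The transposition $(34)$ fixes the bracket in \eqref{U3}, so it multiplies $1-U_2/U_1$ by $s_{35}c_{36}/(s_{45}c_{46})$. This lies in $\cP$, because $\ep_3+\ka_{36}=\ep_4+\ka_{46}$.

The second statement holds for $\sigma=\ka$ and $\sigma=\ep_6$ by \eqref{U1} and \eqref{U3}, and hence for all $\sigma$.
\end{proof}

Let $u_0=\frac12(-1,1,1,1,-1,-1)\in\Omega'$. This shift raises $c$ and $e$ by 1 and fixes the other parameters. Let $Y$ be the $2\times2$ matrix with rows $v_0$ and $v_{u_0}$. We call a matrix \emph{invertible along} a hyperplane if it is holomorphic and invertible at a general point of that hyperplane.

\begin{Lemma}\label{local}
For $n\in\Z$, put $z=1+a-f-n$, and let $H_n\in\cA$ be the hyperplane $z=0$. If $n\ge1$, then $Y$ is invertible along $H_n$, and $U_1/U_2$ has order $0$ there. If $n\le0$, then $Y\operatorname{diag}(z,1)$ is invertible along $H_n$, and $U_1/U_2$ has order $-1$ there.
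\end{Lemma}

\begin{proof}
Let $U=U_1$ if $n\ge1$, and $U=zU_1$ if $n\le0$. Let $B_j=H_n\cap\{e=a+j\}$ for $j=0,1$. The series $F_0$ and $F_b$ are holomorphic at general points of $B_0$ and $B_1$, and $U$ is holomorphic at general points of $B_0$. At the point of $B_0$ given by
\[
a=e=|n|+1,\quad f=a+1-n,\quad b=a+f,\quad c=d=\tfrac12,\quad g=a+2,
\]
all terms of $F_0$ and $F_b$ are positive, so $U_2\ne0$. Thus the restriction of $U/U_2$ to $H_n$ is defined, and has no pole along $B_0$.

This restriction does have a pole along $B_1$, coming from the factor $\Gamma(1+a-e)$ in the term $k=0$ of $F_a$ and from no other term. Translation by $u_0$ preserves $H_n$ and takes $B_0$ to $B_1$. So the restriction is nonzero and is not invariant under this translation. Both assertions follow.
\end{proof}

Let $N$ be the $\kk$-span of the $v_\la$. To describe it, we spread one termwise identity by symmetry, as is done in \cite{BRS,BR}.

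\begin{Lemma}\label{contig}
For all $\la\in\Lambda$ and $u\in\Omega'$, the pair $(v_\la,v_{\la+u})$ is a basis of $N$. The transition matrix between two such bases is invertible along every hyperplane outside $\cA$. The lines $\kk v_\la$, for $\la\in\Lambda$, are distinct.
\end{Lemma}

\begin{proof}
Let $u_1\in\Omega'$ be the shift that raises $d$ and $e$ by 1. The shifts $u_0$ and $u_1$ multiply the $k$th term of $F_0$, $F_a$, or $F_b$ by $(x+c)/(x+e)$ and $(x+d)/(x+e)$, where $x=k$, $-k-a$, or $-k-b$ respectively. Hence
\[
(c-d)v_0+(d-e)v_{u_0}+(e-c)v_{u_1}=0.
\]
The last two coefficients vanish only on members of $\cA$. The group $M$ is transitive on pairs $u,u'\in\Omega'$ that differ by a root. So Lemma \ref{action} gives, for every such pair and every $\la$, a $\kk$-linear relation among $v_\la$, $v_{\la+u}$, $v_{\la+u'}$. Away from $\cA$, its coefficients have no poles and its last two coefficients have no zeros.

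Such pairs connect $\Omega'$. Therefore $\kk v_\la+\kk v_{\la+u}$ does not depend on $u$. Since $\Omega'=-\Omega'$ generates $\Lambda$, it does not depend on $\la$ either. By Lemma \ref{local}, $\det Y\ne0$. This proves the first two statements.

The $\la$ with $v_\la\in\kk v_0$ form a subgroup of $\Lambda$, which is $M$-stable by Lemma \ref{action}. Each such $\la$ is a period of $U_1/U_2$. By Lemma \ref{local} it must fix $1+a-f$, so $\ka_{12}\cdot\la=0$. The subgroup is thus orthogonal to all of $\Omega$, and is zero.
\end{proof}

We next need an invariant of difference equations, modeled on the finite singularities of van Hoeij \cite{vH}. A \emph{module} will mean a finite-dimensional $\kk$-space on which some finite-index subgroup $\Lambda'\subset\Lambda$ acts semilinearly by translations.

Let $H=\{\ell=\text{const}\}$, where $\ell$ is a nonzero rational linear form, and let $\cO_H\subset\kk$ be the valuation ring of $H$. If $N'$ is a two-dimensional module, the homothety classes of $\cO_H$-lattices in $N'$ are the vertices of a tree, and each line in $N'$ defines an end of this tree \cite[II.1]{Se}.

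Choose a basis of $N'$, and consider the lattice spanned by its translate by $\la\in\Lambda'$. A matrix in $GL(2,\kk)$ is invertible along all but finitely many hyperplanes. So, when $|\ell(\la)|$ is large, adding a generator of $\Lambda'$ to $\la$ does not change this lattice, and neither does a given change of basis. We obtain one vertex for $\ell(\la)\gg0$ and one for $\ell(\la)\ll0$. Let $\delta(N',H)$ be the distance between them. It is unchanged if we shrink $\Lambda'$, or tensor $N'$ with a one-dimensional module.

\begin{Proposition}\label{sing}
\begin{enumerate}
\item[\rm(a)] $\delta(N,H)=1$ if $H\in\cA$, and $\delta(N,H)=0$ otherwise.
\item[\rm(b)] No line in $N$ is stable under a finite-index subgroup of $\Lambda$.
\item[\rm(c)] Every affine automorphism of $\C^6$ that preserves $\cA$ lies in $\Mt$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $\rho\in\Mt$, say $\rho y=w(y+\la_0)$, define $\theta_\rho(n)=m_w^{-1}(n\circ\rho)A_w^{-1}$. This is a semilinear bijection of $N$ that takes $\kk v_\la$ to $\kk v_{\la_0+w^{-1}\la}$. Up to a scalar in $\kk$, it intertwines translation by $\la$ with translation by $w^{-1}\la$. A projective transformation is determined by the images of three lines, so the $\theta_\rho$ define a right action of $\Mt$ on the lines of $N$.

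(a) For $H\notin\cA$, use Lemma \ref{contig}. For $H=H_0$ and $\ka_{12}\cdot\la>0$, Lemma \ref{local} shows that the rational matrix $Y(y+\la)Y(y-\la)^{-1}$ has entries in $\cO_H$, and that its determinant has a simple zero along $H$. So $\delta(N,H_0)=1$. The maps $\theta_\rho$ carry this result to every member of $\cA$.

(b) Suppose there were three such lines. They would be spanned by vectors $n_1$, $n_2$, and $n_1+n_2$, and each translation in some finite-index subgroup would multiply $n_1$ and $n_2$ by a common scalar. Then $\delta(N,H)=0$ for all $H$, contrary to (a).

So there are at most two such lines. The group $\Mt$ permutes them, and its commutator subgroup fixes each one. The translations by roots are conjugate to one another, and one of them is a product of two others, so they lie in the commutator subgroup. The same holds for the sign changes in two coordinates. Thus each stable line is fixed by $\iota(y)=\ep_1+\ep_2-y$.

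Now $\iota$ preserves $H=\{\ka\cdot y=\frac12\}$ and reverses all translations. So $\theta_\iota$ acts on the tree of $H$, and interchanges the two vertices defined above. These are adjacent, by (a). An automorphism that inverts an edge fixes no end. Hence there is no stable line.

(c) Such a map permutes the parallel classes of $\cA$ and respects their spacing, so the transpose of its linear part permutes $\Omega$. This transpose preserves $\sum_{t\in\Omega}t\otimes t=8I$, so it is orthogonal. It then permutes the roots, which are the differences of squared length 2 of elements of $\Omega$. So it is a signed permutation, and it lies in $M$ because it preserves $\Omega$. The remaining translation preserves $\cA$, and therefore lies in $\Lambda$.
\end{proof}

\section{The three-term relations}

We now state our main results. Each coefficient will be a product of a gamma factor and a trigonometric factor.

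\begin{Definition}\label{defs}
\begin{enumerate}
\item[(a)] For distinct $\sigma,\tau,\mu\in T$, and with $x_+=\max(x,0)$, let
\[
R(\sigma;\tau,\mu)=\prod_{t\in\Omega}r_t^{\,(\min(t\cdot\tau,\;t\cdot\mu)-t\cdot\sigma)_+}.
\]
\item[(b)] The group $M$ has seven orbits on two-element subsets of $T$. For one pair in each orbit, we define a function $\Delta(\sigma,\tau)$ and an integer $n(\sigma,\tau)$ as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|l}
(\sigma,\tau)&d&n&\Delta(\sigma,\tau)\\ \hline
(\ka,\ep_1)&2&0&1\\
(\ka,\ka_{12})&2&1&s_{12}\\
(\ep_1,\ep_2)&2&1&s_{\ep_2-\ep_1}\\
(\ka,-\ep_1)&4&3&s_{12}s_{13}c_{23}+c_{45}c_{46}c_{56}\\
(\ka,-\ka_{12})&4&3&s_{34}c_{13}c_{14}+s_{56}c_{25}c_{26}\\
(\ep_1,-\ep_1)&4&5&\bigl(s_{\ep_2-\ep_1}s_{13}c_{12}c_{34}c_{35}c_{36}-s_{\ep_3-\ep_1}s_{12}c_{13}c_{24}c_{25}c_{26}\bigr)/s_{\ep_3-\ep_2}\\
(\ka,-\ka)&6&6&s_{12}s_{13}s_{23}c_{12}c_{13}c_{23}+s_{45}s_{46}s_{56}c_{45}c_{46}c_{56}\\
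&&&\qquad{}+2\pi s_\ka\,c_{12}c_{13}c_{23}c_{45}c_{46}c_{56}
\end{array}
\]
We take $n$ to be constant on orbits, and extend $\Delta$ by the rules
\[
\Delta(\tau,\sigma)=-\Delta(\sigma,\tau),\qquad \Delta(w\sigma,w\tau)(wy)=\Delta(\sigma,\tau)(y)\quad(w\in M).
\]
Section \ref{deriv} shows that these rules are consistent.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{thmA}
Let $\sigma,\tau,\mu$ be distinct elements of $T$.
\begin{enumerate}
\item[\rm(a)] We have
\begin{equation}\label{main}
\Delta(\tau,\mu)R(\sigma;\tau,\mu)J_\sigma+\Delta(\mu,\sigma)R(\tau;\mu,\sigma)J_\tau+\Delta(\sigma,\tau)R(\mu;\sigma,\tau)J_\mu=0.
\end{equation}
Every $\cF$-linear relation among $J_\sigma,J_\tau,J_\mu$ is a multiple of this one.

\item[\rm(b)] Each summand of each coefficient in \eqref{main} has length
\[
3+n(\sigma,\tau)+n(\tau,\mu)+n(\mu,\sigma),
\]
except that the third summand arising from a pair at distance $6$ is longer by $2$.

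\item[\rm(c)] The three coefficients are entire, and no hypersurface lies in the zero sets of all three. Thus every relation with entire coefficients in $\cF$ is an entire multiple of \eqref{main}.

\item[\rm(d)] The coefficient of $J_\sigma$ in \eqref{main} has width $d(\tau,\mu)/2$. In every nontrivial linear relation among $J_\sigma,J_\tau,J_\mu$ whose coefficients are finite sums of gamma monomials, the coefficient of $J_\sigma$ has width at least $d(\tau,\mu)/2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By the uniqueness in (a), the relations of \cite{GMS} are multiples of \eqref{main}. The lengths compare as follows, where the \emph{type} of a triple lists its three distances.
\[
\begin{array}{l|ccccc}
\text{type}&222&224&244&246&444\\ \hline
\text{length in \cite{GMS}}&6&10&14&18&18\\
\text{lengths in \eqref{main}}&4\text{--}6&6\text{--}10&9\text{--}11&12\text{--}15&12
\end{array}
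\]
Equality occurs only for three $K$ functions of type 222, and for the two orbits of three $L$ functions. Length depends on how a function is written, and part (c) is the only sense in which we claim that it is minimal. The function of width four in \cite{GMS} is a product of three sines and a constant multiple of $\Delta(\ka,-\ka)$. Reducing its four terms to three is elementary; the main content of (d) is the lower bound.
\end{Remark}

Let $\cJ$ be the set of all functions $K\circ\rho$ and $L\circ\rho$, where $\rho$ runs over the complex affine automorphisms of $V$.

\begin{Theorem}\label{thmB}
\begin{enumerate}
\item[\rm(a)] The groups $G_K$ and $G_L$ are the full affine invariance groups of $K$ and $L$. Any two distinct elements of $\cJ$ are algebraically independent over $\cF$.

\item[\rm(b)] Three distinct elements of $\cJ$ are algebraically dependent over $\cF$ if and only if, for some affine automorphism $\rho$, they are
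\begin{enumerate}
\item[\rm(i)] $J_\sigma(\rho y)$, $J_\tau(\rho y)$, $J_\mu(\rho y)$, with $\sigma,\tau,\mu\in T$; or
\item[\rm(ii)] $J_\sigma(\rho y+\la_1)$, $J_\sigma(\rho y+\la_2)$, $J_\sigma(\rho y+\la_3)$, with $\sigma\in T$ and $\la_1,\la_2,\la_3\in\Lambda$.
\end{enumerate}
In case {\rm(i)} they satisfy \eqref{main}, composed with $\rho$. In case {\rm(ii)} they are linearly dependent over $\kk$.

\item[\rm(c)] Every $\cF$-linear relation among elements of $\cJ$, with any number of terms, is an $\cF$-linear combination of the three-term relations in {\rm(b)}.
\end{enumerate}
\end{Theorem}

Both theorems rest on the independence result of Section \ref{indep}. Section \ref{deriv} proves Theorem \ref{thmA}(a,b) and Theorem \ref{thmB}, and Section \ref{minimal} proves Theorem \ref{thmA}(c,d).

\section{Algebraic independence}\label{indep}

\subsection{Rational changes of variable}

We use two standard results.

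\begin{enumerate}
\item[(G1)] A finitely generated Tannakian category over $\C$ is tensor equivalent to the category of representations of a complex linear algebraic group \cite[Corollaire 6.20]{De}. This applies to the category generated by finitely many modules for a fixed $\Lambda'$, since $\kk^{\Lambda'}=\C$ and the forgetful functor is a fiber functor over $\kk$. (For a single shift, see \cite[Chapter 1]{PS}.)

\item[(G2)] Let $V_1,\ldots,V_n$ be two-dimensional representations of a complex linear algebraic group $G$. Suppose that each image contains $SL(V_i)$, and that no $V_i$ is a twist of another by a character. Then the commutator subgroup of $G$ maps onto $\prod_iSL(V_i)$. This is a case of the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka}.
\end{enumerate}

A \emph{hypergeometric term} is a nonzero $h\in\cM$ such that $h(y+\la)/h(y)\in\kk$ for all $\la$ in a finite-index subgroup of $\Lambda$. Let $\cH$ be the field generated by these terms. It contains all exponentials of affine forms, all $\Gamma(\ell)$ where $\ell$ has rational linear part, and all $\det(Y\circ\rho)$ where $\rho$ has rational linear part.

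\begin{Proposition}\label{galois}
Let $\rho_1,\ldots,\rho_n$ be affine automorphisms with rational linear parts, such that the cosets $\Mt\rho_i$ are distinct. Put $Y_i=Y\circ\rho_i$, and let $Z_1,\ldots,Z_n$ be $2\times2$ matrices of indeterminates. Then the polynomials $\det Z_i-\det Y_i$ generate the ideal of all polynomials over $\cH$ that vanish at $(Y_1,\ldots,Y_n)$.
\end{Proposition}

\begin{proof}
Let $P$ be such a polynomial. After clearing denominators, we may assume that its coefficients lie in $\kk[h_1,\ldots,h_m]$, where the $h_j$ are hypergeometric terms. The spaces $N_i=N\circ\rho_i$ and $\kk h_j$ are modules for a common $\Lambda'$. Let $G$ be the group attached to them by (G1).

Suppose that the image of $G$ in the representation corresponding to $N_i$ does not contain $SL_2$. Then its identity component is solvable, so it has a finite orbit on the projective line. Hence some positive symmetric power of $N_i$ has a one-dimensional submodule. A generator of this submodule factors into linear factors over a finite splitting field $E$ of $\kk$, and each translation in $\Lambda'$ extends to an automorphism of $E$.

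The branch hypersurface of $E$ in $\C^6$ is therefore $\Lambda'$-invariant. It is empty, since $\Lambda'$ is Zariski dense. By purity of the branch locus and the simple connectedness of $\C^6$, we have $E=\kk$. So $\Lambda'$ permutes a finite nonempty set of lines in $N_i$, which contradicts Proposition \ref{sing}(b).

By Proposition \ref{sing}(a), $\delta(N_i,H)\ne0$ exactly when $H\in\rho_i^{-1}\cA$. These $n$ sets are distinct, by Proposition \ref{sing}(c). So no $N_i$ is a twist of another. By (G2), the commutator subgroup of $G$ acts on our representations through all of $SL_2^n$, and it acts trivially on the one-dimensional ones.

Let $S=\kk[Z_1,\ldots,Z_n,x_1,\ldots,x_m]$ be the symmetric algebra of $\bigoplus_iN_i^{\oplus2}\oplus\bigoplus_j\kk h_j$. The map $S\to\cM$ given by $Z_i\mapsto Y_i$ and $x_j\mapsto h_j$ commutes with $\Lambda'$, so its kernel $I$ is a union of submodules. Under (G1), $S$ corresponds to the analogous polynomial ring over $\C$, and $I$ to an ideal stable under left multiplication of the matrices by $SL_2^n$.

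When the determinants are inverted, this complex ring becomes $\C[SL_2^n]\otimes B$, where $B$ is generated by the determinants, their inverses, and the $x_j$. An ideal of $\C[SL_2^n]\otimes B$ that is stable under translation by $SL_2^n$ is generated by its intersection with $B$. Returning to $S$, we find that each element of $I$, multiplied by a power of $\prod_i\det Z_i$, lies in the ideal generated by
\[
I\cap\kk[\det Z_1,\ldots,\det Z_n,x_1,\ldots,x_m].
\]
Apply this to a lift of $P$, and put $x_j=h_j$. It follows that $P$, multiplied by a power of $\prod_i\det Z_i$, lies in the ideal generated by the $\det Z_i-\det Y_i$. Since $\det Y_i\ne0$, so does $P$.
\end{proof}

\subsection{Arbitrary changes of variable}

To remove the rationality assumptions, we use a familiar counting argument from difference algebra. (Deeper results on incommensurable shifts may be found in \cite{ADHW}.)

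\begin{Lemma}\label{shift}
Let $\phi$ be a translation, and let $E\subset E'\subset\cM$ be $\phi$-stable fields, with $E'$ of finite transcendence degree over $E$. If the functions $\phi^kx_j$ $(k\ge0,\ 1\le j\le m)$ are algebraically independent over $E$, then $x_1,\ldots,x_m$ are algebraically independent over $E'$.
\end{Lemma}

\begin{proof}
Otherwise $\phi^kx_1,\ldots,\phi^kx_m$ are dependent over $E'$ for every $k$. Using $0\le k<q$, we get $qm\le q(m-1)+\operatorname{trdeg}(E'/E)$. This fails for large $q$.
\end{proof}

Let $\cE$ be the field generated over $\kk$ by the exponentials of linear forms. The next lemma is of a well-known kind, cf.\ \cite{Ha}.

\begin{Lemma}\label{gamma}
Let $\ell_1,\ldots,\ell_m$ be nonzero linear forms, any two of which are equal or linearly independent over $\Q$. Let $\beta_j\in\C$ satisfy $\beta_i-\beta_j\notin\Z$ whenever $i\ne j$ and $\ell_i=\ell_j$. Then the functions $\Gamma(\ell_j+\beta_j)$ are algebraically independent over $\cE$.
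\end{Lemma}

\begin{proof}
Suppose first that all $\ell_j$ equal $\ell$, and choose $\la\in\C^6$ with $\ell(\la)=1$. Take a relation with the fewest terms, and divide it by one of its terms. Subtracting its translate by $\la$ shows that every term is invariant. Hence
\[
h(y)/h(y+\la)=\prod_j(\ell+\beta_j)^{n_j}
\]
for some nonzero $h\in\cE$ and some integers $n_j$, not all zero. Order the additive group of linear forms, and take the leading coefficients of the numerator and denominator of $h$. We get the same equation, up to a constant factor, with $h\in\kk$. Summing the orders of both sides along the hyperplanes $\ell+\beta_j\in\Z$ gives $n_j=0$, a contradiction.

In general we induct on the number of distinct forms. Choose $\la$ with $\ell_1(\la)=1$, and with $\ell_j(\la)\notin\Q$ whenever $\ell_j\ne\ell_1$. Let $\phi$ be translation by a large integer multiple of $\la$. The $\phi$-translates of the functions with $\ell_j\ne\ell_1$ satisfy the hypothesis of the lemma, so they are independent over $\cE$. Now apply Lemma \ref{shift}, with $E=\cE$ and with $E'$ generated over $\cE$ by the functions with $\ell_j=\ell_1$.
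\end{proof}

\begin{Proposition}\label{independence}
Let $\rho_1,\ldots,\rho_n$ be any affine automorphisms such that the cosets $\Mt\rho_i$ are distinct. For each $i$, let $z_{i1},z_{i2},z_{i3}$ be $\cF$-linear combinations of the entries of $Y_i=Y\circ\rho_i$, with linearly independent coefficient vectors. Then the $3n$ functions $z_{ij}$ are algebraically independent over $\cF$. In particular, the $4n$ entries of the $Y_i$ are linearly independent over $\cF$.
\end{Proposition}

\begin{proof}
Suppose first that the linear parts of the $\rho_i$ are rational. The $z_{ij}$ and a relation among them involve only finitely many elements of $\cF$. By the recurrence, reflection, and multiplication formulas, these lie in a field generated over $\cE$ by gamma functions as in Lemma \ref{gamma}. Let $x_1,\ldots,x_m$ be those of the gamma functions whose linear forms are not rational. Let $E_0\subset\cH$ be generated over $\cE$ by the others and by the $\det Y_i$. Let $E'$ be generated over $E_0$ by the entries of the $Y_i$.

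Choose $\la\in\Q^6$ at which each of the non-rational forms takes a value outside $\Q$. Let $\phi$ be translation by a large, sufficiently divisible multiple of $\la$. Then $E'$ is $\phi$-stable, and Lemmas \ref{gamma} and \ref{shift} show that the $x_j$ are algebraically independent over $E'$. By Proposition \ref{galois}, the relations among the entries of the $Y_i$ over $E_0(x_1,\ldots,x_m)$ are therefore generated by the $\det Z_i-\det Y_i$. The determinant is a nondegenerate quadratic form, so the quadric $\det Z_i=\det Y_i$ is not a cylinder. Hence any three independent linear forms are algebraically independent on it. This settles the rational case.

In general, let $\dot\rho_i$ be the linear part of $\rho_i$. Group the $\rho_i$ into classes according to the $\Q$-space $\dot\rho_i^{-1}\Q^6$, and induct on the number of classes. The field $\cF$ is stable under affine substitutions, so we may assume that one class consists of the maps with rational linear part. Let $E'$ be generated over $\cF$ by the entries of the $Y_i$ in that class.

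Choose $\la\in\Q^6$ such that $\dot\rho_i\la\notin\Q^6$ for all the remaining $i$; this excludes finitely many proper subspaces. For any two remaining indices $i,j$, possibly equal, at most one integer $k$ puts the map $y\mapsto\rho_i(y+k\la)$ in $\Mt\rho_j$. So, after $\la$ is replaced by a suitable multiple, all these maps lie in distinct cosets, and $E'$ is stable under translation by $\la$. By induction, the translates of the remaining $z_{ij}$ are algebraically independent over $\cF$. By Lemma \ref{shift}, the remaining $z_{ij}$ are algebraically independent over $E'$. Together with the rational case, this proves the first assertion.

A linear relation among the entries involves just one linear form in each $Y_i$, so the second assertion follows.
\end{proof}

\section{Derivation of the three-term relations}\label{deriv}

\subsection{The general formula}

By Lemma \ref{action} and Proposition \ref{independence}, the $J_\sigma$ span the two-dimensional $\cF$-space $\cF U_1+\cF U_2$. We work in its exterior square, on which $M$ acts semilinearly. Put
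\[
G(\sigma,\tau)=\prod_{t\in\Omega}r_t^{\,\min(t\cdot\sigma,\;t\cdot\tau)+3/2}.
\]
Note that $G(\tau,\mu)/R(\sigma;\tau,\mu)$ is symmetric in $\sigma,\tau,\mu$.

The group $M$ is transitive on triples $(\sigma,\tau,\ep)$ at mutual distance 2 with $\sigma,\tau\in\Omega$ and $\ep\in T\setminus\Omega$. For each such triple, \eqref{basic} gives
\[
G(\tau,\ep)J_\sigma-G(\sigma,\ep)J_\tau+s_{\sigma-\tau}G(\sigma,\tau)J_\ep=0,
\]
and therefore
\[
\frac{J_\sigma\wedge J_\ep}{G(\sigma,\ep)}=\frac{J_\tau\wedge J_\ep}{G(\tau,\ep)}=\frac{J_\sigma\wedge J_\tau}{s_{\sigma-\tau}\,G(\sigma,\tau)}.
\]
For fixed $\sigma$, any two choices of $\ep$ admit a common $\tau$. Also, $\Omega$ is connected by pairs at distance 2. So all these quotients have the same value $\omega$. It is $M$-invariant, and it is nonzero because $J_\ka\wedge J_{\ka_{45}}\ne0$.

For all distinct $\sigma,\tau\in T$, let us now \emph{define} $\Delta(\sigma,\tau)\in\cF$ by
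\[
J_\sigma\wedge J_\tau=\Delta(\sigma,\tau)\,G(\sigma,\tau)\,\omega.
\]
This function obeys the two rules of Definition \ref{defs}(b), and agrees with the first two rows of the table. Cramer's rule gives \eqref{main}. It remains to verify the other five rows.

For distinct $\sigma,\tau,\mu,\nu\in T$, let $C(\sigma\tau|\mu\nu)$ be the product of the $c_t$ over those $t\in\Omega$ for which $t\cdot\sigma$ and $t\cdot\tau$ are positive, while $t\cdot\mu$ and $t\cdot\nu$ are negative.

\begin{Lemma}\label{plucker}
We have
\[
\Delta(\sigma,\tau)\Delta(\mu,\nu)C(\sigma\tau|\mu\nu)=\Delta(\sigma,\mu)\Delta(\tau,\nu)C(\sigma\mu|\tau\nu)-\Delta(\sigma,\nu)\Delta(\tau,\mu)C(\sigma\nu|\tau\mu).
\]
\end{Lemma}

\begin{proof}
Fix $t\in\Omega$. Its inner products with $\sigma,\tau,\mu,\nu$ lie in $\{\pm\frac12,\pm\frac32\}$, and each of $\pm\frac32$ occurs at most once. The exponent of $r_t$ in $G(\sigma,\tau)G(\mu,\nu)$ is therefore 3 plus the sum of the two smallest inner products, plus an extra 1 when $t$ is positive on one pair and negative on the other. Since $r_tr_{-t}=c_t$, the quotient $G(\sigma,\tau)G(\mu,\nu)/C(\sigma\tau|\mu\nu)$ is symmetric in all four arguments. Divide the Pl\"ucker identity for $J_\sigma,J_\tau,J_\mu,J_\nu$ by this quotient.
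\end{proof}

We apply the lemma to five quadruples. In each case $C(\sigma\tau|\mu\nu)=1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
(\sigma,\tau,\mu,\nu)&C(\sigma\mu|\tau\nu)&C(\sigma\nu|\tau\mu)\\ \hline
(\ep_1,\ep_2,\ka,\ka_{34})&c_{25}c_{26}&c_{15}c_{16}\\
(\ka,-\ep_1,\ka_{12},\ep_3)&c_{23}&c_{45}c_{46}c_{56}\\
(\ka,-\ka_{12},\ka_{34},\ep_1)&c_{13}c_{14}&c_{25}c_{26}\\
(\ep_1,-\ep_1,\ep_2,\ep_3)&c_{12}c_{34}c_{35}c_{36}&c_{13}c_{24}c_{25}c_{26}\\
(\ka,-\ka,\ka_{23},\ep_1)&c_{12}c_{13}&c_{45}c_{46}c_{56}
\end{array}
\]
From now on we write $\eta=\ka\cdot y$.

\subsection{Pairs at distance 2}

The first quadruple gives
\[
\Delta(\ep_1,\ep_2)\,s_{34}=c_{25}c_{26}-c_{15}c_{16}=s_{\ep_2-\ep_1}s_{34}.
\]
This is the third row of Definition \ref{defs}(b). So $\Delta$ is now known for every pair at distance 2.

\subsection{Pairs at distance 4}

In the next three quadruples, all pairs other than $(\sigma,\tau)$ are at distance 2. Substituting their values into Lemma \ref{plucker} gives the fourth, fifth, and sixth rows as written.

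We will also need these three functions in expanded form. The product-to-sum formulas give
\begin{align}
4\pi^3\Delta(\ka,-\ep_1)&=\sum_{j=2}^6\cos\pi(\eta-2y_j)-\cos\pi(\eta+2y_1),\label{E1}\\
4\pi^3\Delta(\ka,-\ka_{12})&=\sum_{j=1}^2\sin2\pi(\eta-y_j)+\sum_{j=3}^6\sin2\pi y_j,\label{E2}\\
16\pi^5\Delta(\ep_1,-\ep_1)&=\sin4\pi y_1-2\sin2\pi y_1\sum_{j=2}^6\cos2\pi y_j-\sum_{t\in\Omega,\ t_1>0}\sin(2\pi\,t\cdot y).\label{E3}
\end{align}
For \eqref{E3}, one starts from
\[
8\pi^4c_{12}c_{34}c_{35}c_{36}=\cos2\pi(y_1+y_2-y_3)+\sum_{j=4}^6\cos2\pi y_j+\sum\cos\pi(y_1+y_2-y_3\pm y_4\pm y_5\pm y_6),
\]
where an even number of the three signs $\pm$ are negative.

\subsection{Pairs at distance 6}

The function \eqref{E1} is even and \eqref{E2} is odd. So $\Delta(-\ka,\ep_1)=\Delta(\ka,-\ep_1)$ and $\Delta(-\ka,\ka_{23})=-\Delta(\ka,-\ka_{23})$. The last quadruple then gives
\[
\Delta(\ka,-\ka)=s_{12}s_{13}s_{23}c_{12}c_{13}c_{23}+c_{45}c_{46}c_{56}\bigl[s_{23}c_{12}c_{13}+\Delta(\ka,-\ka_{23})\bigr].
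\]
The bracket equals $s_{45}s_{46}s_{56}+2\pi s_\ka c_{12}c_{13}c_{23}$. Indeed, $4\pi^3$ times either expression expands to
\[
\sum_{j=1}^6\sin2\pi y_j+\sum_{j=1}^3\sin2\pi(\eta-y_j)+\sin\pi(y_1+y_2+y_3-y_4-y_5-y_6).
\]
This verifies the last row.

Again we record an expanded form. Put $X_j=\exp(2\pi iy_j)$ and $Q^\gamma=\exp(2\pi i\gamma\eta)$, so that $Q^2=X_1\cdots X_6$. Let $\alpha_k$ and $\beta_k$ be the elementary symmetric functions of $X_1,X_2,X_3$ and of $X_4,X_5,X_6$. Then
\begin{align*}
(2\pi)^3Q^{3/2}c_{12}c_{13}c_{23}&=Q\alpha_1+\alpha_2\beta_3+\alpha_3+Q\beta_3,\\
(2\pi)^3Q^2s_{12}s_{13}s_{23}&=i\,(Q^2\alpha_3-Q^2\alpha_1+\alpha_2\beta_3-\beta_3),
\end{align*}
and likewise for the indices $4,5,6$, with $\alpha$ and $\beta$ interchanged. Multiplying out, and using $\alpha_3\beta_3=Q^2$, we get $(2\pi)^6Q^{3/2}\Delta(\ka,-\ka)=i\Psi$, where
\begin{equation}\label{Psi}
\Psi=Q(p+Q\bar p)(\bar p-p)+(Q+1)(q-Q^2\bar q+Q^2-1).
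\end{equation}
Here $p=\sum_jX_j$ and $q=\sum_{j<k}X_jX_k$, while $\bar p$ and $\bar q$ are the same sums in the $X_j^{-1}$.

\subsection{Uniqueness, length, and completeness}

\begin{proof}[Proof of Theorem \ref{thmA}(a,b)]
We have proved \eqref{main}. No $\Delta(\sigma,\tau)$ is zero, so any two of the $J_\sigma$ are linearly independent over $\cF$. This gives the uniqueness.

For (b), one checks in each of the seven orbits that $\sum_{t\in\Omega}|t\cdot(\sigma-\tau)|=4n(\sigma,\tau)+12$. Let $n_0$ be the sum of the three values of $n$. Since $\Omega=-\Omega$, it follows that
\[
\sum_{t\in\Omega}\min(t\cdot\tau,t\cdot\mu)=-2n(\tau,\mu)-6,\qquad
\sum_{t\in\Omega}\min(t\cdot\sigma,t\cdot\tau,t\cdot\mu)=-n_0-9.
\]
So $R(\sigma;\tau,\mu)$ has length $n_0+3-2n(\tau,\mu)$. Each summand of $\Delta(\tau,\mu)$ has length $2n(\tau,\mu)$, with the stated exception.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
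Choose a representative $\rho_i$ for each right coset of $\Mt$ in the affine group. Every element of $\cJ$ has the form $J_\sigma(\rho_iy+\la)$, with $\sigma\in T$ and $\la\in\Lambda$. The triples $(i,\sigma,\la)$ correspond bijectively to the right cosets of $G_K$ (for $\sigma\in\Omega$) and of $G_L$ (for $\sigma\notin\Omega$).

Write $v_\la=b_\la Y$, with $b_\la\in\kk^2$ a row vector. By Lemma \ref{action},
\[
J_\sigma(y+\la)=m_\sigma(y+\la)\,b_\la Yp_\sigma.
\]
By Proposition \ref{independence}, the $\cF$-span of $\cJ$ is thus a direct sum of copies of $\cF^2\otimes\cF^2$, one for each $i$. The function $J_\sigma(\rho_iy+\la)$ is a nonzero multiple of the tensor $(b_\la\otimes p_\sigma)\circ\rho_i$ in the $i$th copy. No two of the $b_\la$ are proportional, by Lemma \ref{contig}. No two of the $p_\sigma$ are proportional, since $\Delta(\sigma,\tau)\ne0$. So different triples give nonproportional functions.

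It follows that three such tensors can be linearly dependent only if they lie in the same copy. There they are dependent exactly when they share their first factor or share their second factor, that is, in cases (i) and (ii). Lemmas \ref{action} and \ref{contig} give rational coefficients in case (ii). By Proposition \ref{independence}, two or three linearly independent elements of $\cJ$ are algebraically independent. This proves (a) and (b).

Finally, the relations in (b) express each $J_\sigma(\rho_iy+\la)$ in terms of the four functions with the same $i$, with $\sigma\in\{\ka,\ka_{45}\}$, and with $\la\in\{0,u_0\}$. As $i$ varies, all these functions are linearly independent. This proves (c).
\end{proof}

\section{Minimality of the coefficients}\label{minimal}

\subsection{Zero sets of exponential sums}

An \emph{exponential sum} on a complex affine space is a finite $\C$-linear combination of exponentials of distinct linear forms, called its frequencies. We say that it is \emph{split} if it is zero, or if its zero set is a union of hyperplanes. The restriction of a split sum to an affine subspace is split. We use three standard facts.

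\begin{enumerate}
\item[(Z1)] An exponential sum with no zeros has only one term. (Restrict to a general line, and apply Hadamard's theorem.)

\item[(Z2)] Suppose that an exponential sum vanishes on an affine subspace $B$. Group its terms by the restrictions of their frequencies to the direction of $B$. Then each group vanishes on $B$, by the linear independence of exponentials. In particular, if a nonzero sum vanishes on a hyperplane, then the normal is parallel to a difference of two frequencies.

\item[(Z3)] A nonzero split sum with frequencies in $\pi i\Q^m$ is a single term times a product of binomials. Indeed, it is a Laurent polynomial, and by (Z1) and (Z2) each irreducible factor vanishes on a translate of a subtorus of codimension one. Its Newton polytope is thus a sum of segments. So every face of this polytope is centrally symmetric, and if the polytope has dimension $k$ then the sum has at least $2^k$ terms.
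\end{enumerate}

We call an affine subspace \emph{rational} if its direction is defined over $\Q$.

\begin{Lemma}\label{sixsines}
Let $\Phi=\sum_{j=1}^6\sin2\pi z_j$, on the space $B=\{z\in\C^6\colon z_1+\cdots+z_6=1\}$. Then $\Phi$ is not split, and vanishes on no hyperplane of $B$. If $\Phi$ is split on a rational hyperplane $H\subset B$, then some $z_i+z_j$ $(i\ne j)$ is a constant integer on $H$.
\end{Lemma}

\begin{proof}
Let $H$ be rational. If the twelve frequencies remain distinct on $H$, then the Newton polytope of $\Phi|_H$ has dimension 4. Otherwise, after renumbering, one of $z_1$, $z_1-z_2$, $z_1+z_2$ is constant on $H$. In each case, the eight terms coming from $z_3,\ldots,z_6$ combine with no other terms. So $\Phi|_H\ne0$.

In the first two cases, these eight frequencies span four dimensions. In the third case they span three, and
\[
\sin2\pi z_1+\sin2\pi z_2=2\sin\pi(z_1+z_2)\cos\pi(z_1-z_2)
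\]
supplies a fourth unless $z_1+z_2\in\Z$. With this one exception, $\Phi|_H$ has a Newton polytope of dimension 4 and at most $12<2^4$ terms. By (Z3) it is not split, and hence neither is $\Phi$. By (Z2), $\Phi$ cannot vanish on a hyperplane that is not rational.
\end{proof}

Both \eqref{E1} and \eqref{E2} are pullbacks of $\Phi$ under surjective affine maps $\C^6\to B$. For \eqref{E1}, take $z_1=y_1+\frac\eta2-\frac14$, and $z_j=y_j-\frac\eta2+\frac14$ for $j\ge2$. For \eqref{E2}, take $z_j=y_j-\eta+\frac12$ for $j\le2$, and $z_j=y_j$ for $j\ge3$. In both cases the fibers are lines in the direction $\sigma+\tau$, where $(\sigma,\tau)$ is the pair in question.

The sum \eqref{E3} has $54<2^6$ terms and a six-dimensional Newton polytope. We conclude that $\Delta(\sigma,\tau)$ is never split when $d(\sigma,\tau)=4$.

For distance 6 we need more. Let $Z$ be the zero set of $\Delta(\ka,-\ka)$, or equivalently of $\Psi$.

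\begin{Lemma}\label{splitPsi}
The set $Z$ contains no hyperplane. If $\Psi$ is split on a hyperplane $H$, then some $c_{ij}$ vanishes on $H$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be a four-dimensional subspace on which $\eta$ and $y_1+y_2$ are constant. On $\Pi$, both $Q$ and $\xi=X_1X_2$ are constant, and $\Psi$ is a Laurent polynomial in $x_1=X_1$, $x_2=X_3$, $x_3=X_4^{-1}$, and $X_5$. By \eqref{Psi}, its part of highest total degree in $x_1,x_2,x_3$ is
\[
Q\bigl(x_2+Qx_3+(1+Q/\xi)x_1\bigr)\bigl(x_3-x_2+(1/\xi-1)x_1\bigr)+(Q+1)x_1(x_2-Q^2x_3/\xi).
\]
If $\xi\ne1,-Q$, then $x_1^2$, $x_2^2$, and $x_3^2$ all occur, so this face of the Newton polytope is a triangle. If $\xi=1$ and $Q^2\ne1$, the expression equals
\[
(x_2+Qx_3)\bigl(Q(x_3-x_2)+(1-Q^2)x_1\bigr),
\]
and the face is a trapezoid with unequal parallel sides. By (Z3),
\begin{equation}\label{face}
\text{if $\Psi|_\Pi$ is split and $Q^2\ne1$, then $X_1X_2=-Q$ on $\Pi$.}
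\end{equation}

Now let $\Psi$ be split on a rational hyperplane $H$. If $\eta$ were constant on $H$, then $H$ would contain some $\Pi$ with $\xi\ne1,-Q$, which is impossible. So $H$ meets $\{\eta=\frac12\}$ in a hyperplane of that space. On $\{\eta=\frac12\}$ we have $Q=-1$ and $\Psi=(p-\bar p)^2=-4\Phi(y)^2$. By Lemma \ref{sixsines}, we may renumber so that $y_1+y_2$ is constant on $H\cap\{\eta=\frac12\}$.

Then $y_1+y_2$ is an affine function of $\eta$ on $H$, so $H$ is a union of subspaces $\Pi$. By \eqref{face}, $X_1X_2=-Q$ on $H$; that is, $c_{12}=0$ on $H$. On such a hyperplane, $\Delta(\ka,-\ka)=s_{45}s_{46}s_{56}c_{45}c_{46}c_{56}$, which is not identically zero. Together with (Z2), this shows that $Z$ contains no hyperplane.

Next, every affine subspace $B'\subset Z$ of codimension two is rational. To see this, group the terms of $\Psi$ as in (Z2). Let $D$ be the common kernel of the differences of frequencies within groups. Then $D$ is rational, it contains the direction of $B'$, and $B'+D\subset Z$. As $Z$ contains no hyperplane, $D$ is the direction of $B'$.

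Finally, suppose that $\Psi$ is split on a hyperplane $H$ that is not rational. The components of $Z\cap H$ are rational, so they are all parallel to one four-dimensional direction $D$ in $H$. (If there are no components, choose any $D$.) On a general translate of $D$ in $H$, the sum $\Psi$ has no zeros, and so it has one term by (Z1). The frequencies of $\Psi$ remain distinct on $H$, so no group of terms cancels on a general translate. Hence all frequencies agree on $D$, and their differences span at most two dimensions. This is false, since $\Psi$ restricts to $-4\Phi^2$.
\end{proof}

\begin{Lemma}\label{nobinomial}
A gamma monomial that equals $1$ on a dense subset of $Z$ is identically $1$.
\end{Lemma}

\begin{proof}
The divisor of such a monomial $m$ is a locally finite sum $\sum_Hn_HH$ of hyperplanes. Suppose that $n_H\ne0$. Every point of $Z\cap H$ must lie on another hyperplane of the divisor, since otherwise $m$ would tend to $0$ or $\infty$ there. So $\Psi|_H$ is split. By Lemma \ref{splitPsi}, some $c_{ij}$ vanishes on $H$.

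Let $H$ and $H'$ be any hyperplanes on which $c_{ij}$ and $c_{kl}$ vanish, with $i,j,k,l$ distinct. Then $H\cap H'\subset Z$. For $c_{12}$ and $c_{45}$ this is visible in Definition \ref{defs}(b), and in general it follows from the $S_6$-invariance of $\Psi$. No third vector $\ka_{i'j'}$ lies in the span of $\ka_{ij}$ and $\ka_{kl}$. So a general point of $H\cap H'$ lies on no further hyperplane of the divisor. Since $m$ does not tend to $0$ or $\infty$ there, $n_H$ and $n_{H'}$ are both zero or have opposite signs.

Apply this to three hyperplanes whose index pairs partition $\{1,\ldots,6\}$. Three numbers cannot have pairwise opposite signs, so every $n_H$ is zero. Thus $m$ has no zeros or poles. It is a quotient of entire functions of order at most one, so $m=\exp(\ell)$ for an affine form $\ell$. Since $Z$ is a nonempty hypersurface containing no hyperplane, $\ell$ must be constant. Hence $m=1$.
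\end{proof}

\subsection{Common factors and widths}

\begin{proof}[Proof of Theorem \ref{thmA}(c)]
The coefficients are entire, by Definition \ref{defs} and \eqref{E3}. Suppose that all three vanish on an irreducible analytic hypersurface $S$. Call a pair $\{\sigma,-\sigma\}$ \emph{antipodal}. Our triple contains at most one such pair.

Suppose first that $S$ is a hyperplane. At most one $r_t$ vanishes on $S$, and each $r_t$ occurs in at most one of the three factors $R$. So at least two of the factors $\Delta$ vanish on $S$. By Lemma \ref{sixsines}, a vanishing factor either belongs to an antipodal pair, or is $\pm s_\alpha$, where the root $\alpha$ is the difference of the pair. So $S$ is normal to a root. Then no $r_t$ vanishes on $S$, so all three factors $\Delta$ do, and two of the pairs differ by parallel roots. This makes $\sigma,\tau,\mu$ collinear points of equal norm, which is impossible.

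Suppose now that $S$ is not a hyperplane. Then all three factors $\Delta$ vanish on $S$, so all three distances are at least 4. Every element of $T$ outside an antipodal pair is at distance 2 from one member of that pair. So our triple contains no antipodal pair. In particular, at least two of its members lie in $\Omega$, and we may assume that $\sigma=\ka$ and $\tau=-\ka_{12}$.

Each of the three zero sets is invariant under all translations along the sum of the corresponding pair, and so is each of its components. Hence $S$ is invariant along $\sigma+\mu$ and $\tau+\mu$, and therefore along $\sigma-\tau=\ep_3+\ep_4+\ep_5+\ep_6$. Replace $y$ by $y+x(\sigma-\tau)$ in \eqref{E2}. The part with frequencies $\pm4\pi i$ in $x$ is
\[
2\cos\pi(y_1-y_2)\,\sin\pi(y_3+y_4+y_5+y_6+4x).
\]
So $\cos\pi(y_1-y_2)$ vanishes on $S$, and $S$ is a hyperplane after all.

Finally, if $h$ times each coefficient is entire, then $h$ has no polar hypersurface, so $h$ is entire.
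\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(d)]
Definition \ref{defs} writes the coefficient of $J_\sigma$ as a sum of $d(\tau,\mu)/2$ gamma monomials. It remains to prove the lower bound.

Take a nontrivial relation whose coefficients are finite sums of gamma monomials, and let $\gamma$ be the coefficient of $J_\sigma$. By (a), the relation is $h$ times \eqref{main}, with $h\ne0$. So $\gamma\ne0$, which settles the case $d(\tau,\mu)=2$.

The coefficients of our relation have poles only along hyperplanes. By (c), the same is true of $h$. Therefore $\gamma$ vanishes at the general points of every component of $\{\Delta(\tau,\mu)=0\}$ that is not a hyperplane.

If $d(\tau,\mu)=4$, there is such a component, because $\Delta(\tau,\mu)$ is not split. A gamma monomial vanishes only along hyperplanes, so $\gamma$ has width at least 2.

If $d(\tau,\mu)=6$, we may assume that $(\tau,\mu)=(\ka,-\ka)$. By Lemma \ref{splitPsi}, $\gamma$ vanishes on a dense open subset of $Z$, so it is not a gamma monomial. If $\gamma=m_1+m_2$ were a sum of two gamma monomials, then $-m_1/m_2$ would equal 1 on a dense subset of $Z$. Lemma \ref{nobinomial} would then give $\gamma=0$. So $\gamma$ has width at least 3.
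\end{proof}

\end{document}
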